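\documentclass[11pt]{amsart}

\usepackage{a4wide}
\usepackage{amssymb, setspace}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Zb}{{\mathbb Z}}
\newcommand{\Rb}{{\mathbb R}}
\newcommand{\Tb}{{\mathbb T}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cT}{{\mathcal T}}

\begin{document}

\title{Bounded primitives, quasi-isometries and nonpositive curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\onehalfspace

\begin{abstract}
A finitely generated group has property QITB if each of its quasi-isometrically trivial central extensions has bounded Euler class. We first show that this property is not a quasi-isometry invariant, even virtually: there are quasi-isometric groups $\Lambda$ and $\Gamma$ with finite classifying spaces such that every finite index subgroup of $\Lambda$ has QITB and no finite index subgroup of $\Gamma$ does. We then construct closed Riemannian $4$-manifolds of nonpositive sectional curvature that violate Gromov's conjecture on bounded primitives of $2$-forms. One of them is a double cover of a manifold that satisfies the conjecture.
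\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

This note compares two boundedness conditions on a cohomology class of degree two. One asks for a bounded cocycle in the class. The other asks for a bounded primitive on the universal cover. The first condition implies the second, and Gromov conjectured the converse for closed manifolds~\cite{gromov-asymptotic}. For groups, the implication is Gersten's theorem that a central extension with bounded Euler class is quasi-isometrically trivial~\cite{gersten}, and the converse is a question of Neumann and Reeves~\cite{NR}. Frigerio and Sisto~\cite{FS} say that a group has \emph{property QITB} (``quasi-isometrically trivial implies bounded'') if the converse holds for it. They established QITB for amenable groups, right-angled Artin groups and $3$-manifold groups, among others, and found a finitely generated group without it. Ascari and Milizia~\cite{AM} then found a finitely presented, even CAT(0), example and thereby disproved Gromov's conjecture.

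We answer two questions that, to our knowledge, these works leave open. The first is whether QITB depends only on the quasi-isometry type of the group. It does not. In Section~\ref{sec: groups} we construct two quasi-isometric finitely presented groups that differ in this respect, and that still differ after passing to arbitrary subgroups of finite index. The quasi-isometry comes from Whyte's theorem, by which a non-amenable group is bi-Lipschitz equivalent to two copies of itself.

The second question is whether Gromov's conjecture holds for smooth metrics of nonpositive sectional curvature, as it does in negative curvature. From Section~\ref{sec: manifolds} on we study a family of closed nonpositively curved $4$-manifolds, and we show that a member of the family satisfies the conjecture exactly when it is non-orientable. So the conjecture fails in nonpositive curvature, and QITB does not even pass to subgroups of index two. By the result on $3$-manifolds quoted above, four is the lowest dimension in which QITB can fail. Both constructions rest on a linear system on a tree that has bounded solutions but no equivariant one. The main results are Theorems~\ref{thm: groups} and~\ref{thm: manifolds} and Corollary~\ref{cor: manifolds}. Section~\ref{sec: further} lists some remaining questions.

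\section{Basic definitions}

Throughout, $X$ is a finite connected aspherical CW complex with universal cover $\widetilde X$. Closed smooth manifolds are given a smooth triangulation. Cohomology has real coefficients unless stated otherwise.

\begin{definition}
A class $c\in H^2(X)$ is \emph{bounded} if it contains a singular cocycle that is bounded on the set of singular simplices. It \emph{has a bounded primitive} if the lift to $\widetilde X$ of one, hence any, cellular cocycle in $c$ is the coboundary of a bounded cellular $1$-cochain. We say that $X$ \emph{satisfies Gromov's conjecture} if every class with a bounded primitive is bounded.
\end{definition}

If $X$ is a closed Riemannian manifold and the lift of a closed $2$-form $\omega$ is the differential of a bounded $1$-form, then integration over cells shows that $[\omega]$ has a bounded primitive. The converse also holds~\cite{FS}, so the definition agrees with Gromov's.

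A central extension $\Zb\to E\to\Gamma$ of a finitely generated group is \emph{quasi-isometrically trivial} if there is a quasi-isometry $E\to\Zb\times\Gamma$ that commutes with the projections to $\Gamma$ up to bounded error. The group $\Gamma$ has \emph{QITB} if the Euler class of every such extension is represented by a bounded cocycle. The two settings are related as follows.

\begin{theorem}[see \cite{NR, FS}]\label{thm: dictionary}
Let $\Gamma=\pi_1(X)$, and let $c\in H^2(X)$ be the real Euler class of a central extension of $\Gamma$ by $\Zb$. The extension is quasi-isometrically trivial if and only if $c$ has a bounded primitive. Its integral Euler class is bounded if and only if $c$ is bounded.
\end{theorem}

Thus $\Gamma$ has QITB if $X$ satisfies Gromov's conjecture. It fails to have QITB if some integral class of $X$ has a bounded primitive and is not bounded.

We test boundedness on surfaces. The $\ell^1$-seminorm of $z\in H_2(X;\Zb)$ is the infimum of $2|\chi(S)|/n$ over all closed oriented surfaces $S\to X$ without spherical components that represent a positive multiple $nz$~\cite{BG}. A cohomology class is bounded if and only if it is continuous for this seminorm~\cite{gromov-volume}. Together these facts give the following criterion.

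\begin{theorem}[Gromov, Barge--Ghys]\label{thm: surfaces}
A class $c\in H^2(X)$ is bounded if and only if there is a constant $C$ such that
\[ |\langle c,f_\ast[S]\rangle|\le C\,|\chi(S)| \]
for every closed connected oriented surface $S$ of positive genus and every map $f\colon S\to X$.
\end{theorem}

For classes with a bounded primitive, the case of genus one is well known.

\begin{lemma}\label{lem: tori}
If $c$ has a bounded primitive, then $\langle c,f_\ast[S]\rangle=0$ for every map $f$ from a $2$-torus $S$ to $X$.
\end{lemma}

\begin{proof}
Make $f$ cellular and lift it to $\Rb^2\to\widetilde X$. The lifted cocycle takes the value $n^2\langle c,f_\ast[S]\rangle$ on an $n\times n$ square. This equals the value of the bounded primitive on the boundary of the square, which is $O(n)$.
\end{proof}

We also need the following result from coarse geometry.

\begin{theorem}[Whyte, \cite{whyte}]\label{thm: whyte}
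If two finitely generated non-amenable groups are quasi-isometric, then there is a bi-Lipschitz bijection between them.
\end{theorem}

Finally, here is the linear system mentioned in the introduction.

\begin{lemma}\label{lem: tree}
Let $\cT$ be a tree whose edges are coloured arbitrarily by $1,2,3$, and let $k$ be a function from its vertices to $\{0,1\}$. Then there are functions $y_1,y_2,y_3$ from the vertices to $\{-1,0,1\}$ such that
\begin{enumerate}
\item $y_1(v)+y_2(v)+y_3(v)=-k(v)$ for every vertex $v$;
\item $y_i(v)=y_i(w)$ whenever $v$ and $w$ are joined by an edge of colour $i$.
\end{enumerate}
\end{lemma}

\begin{proof}
Solve (1) at a root and work outwards. At any other vertex $v$, condition (2) for the edge towards the root prescribes one value $a\in\{-1,0,1\}$. The other two values must add up to $-k(v)-a\in\{-2,-1,0,1\}$, which is possible within $\{-1,0,1\}$.
\end{proof}

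\section{Flats with three slopes}\label{sec: groups}

We fix the following notation for the rest of the paper:
\begin{gather*}
V=\{x\in\Rb^3\mid x_1+x_2+x_3=0\},\qquad L=V\cap\Zb^3,\qquad \Tb=V/L,\\
e_1=(0,1,-1),\qquad e_2=(-1,0,1),\qquad e_3=(1,-1,0).
\end{gather*}
The vectors $e_i$ generate $L$ and add up to zero. We give $\Tb$ the cell structure with one vertex, three edges $e_1,e_2,e_3$ and two triangles.

Let $B$ be Higman's group on four generators. It contains a non-abelian free group and has no non-trivial finite quotient~\cite{higman}. Its presentation complex $K$ is finite, aspherical and acyclic~\cite{DV}. For $j\in\{1,2\}$ let $K_j$ be obtained by attaching $j$ intervals to the vertex of $K$, each by one endpoint. We call these intervals \emph{whiskers} and their free endpoints \emph{tips}.

Take $j$ copies of $\Tb$ and three copies of $S^1\times K_j$. In the $i$-th copy of $S^1\times K_j$, identify the circle over the $m$-th tip with the edge $e_i$ of the $m$-th torus, preserving orientations. Call the resulting complex $X_j$. It is a graph of aspherical spaces whose edge spaces are $\pi_1$-injective circles, so it is aspherical. We set
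\[ \Lambda=\pi_1(X_1)\qquad\text{and}\qquad\Gamma=\pi_1(X_2). \]
Tori glued along three slopes are familiar from Gersten's example~\cite{gersten-cat} and from the study of tubular groups~\cite{cashen}.

\begin{theorem}\label{thm: groups}
The groups $\Lambda$ and $\Gamma$ have the following properties.
\begin{enumerate}
\item They are quasi-isometric.
\item Every finite index subgroup of $\Lambda$ has QITB.
\item No finite index subgroup of $\Gamma$ has QITB.
\end{enumerate}
\end{theorem}

The quasi-isometry is built one vertex space at a time, in the manner of Papasoglu--Whyte~\cite{PW} and Behrstock--Neumann~\cite{BN}.

\begin{proof}
The universal cover of $X_j$ is made of \emph{flats}, which are copies of $V$, and \emph{blocks}, which are copies of $\Rb\times\widetilde K_j$. A block has colour $i$ if it covers the $i$-th copy of $S^1\times K_j$. Along every lattice line of direction $e_i$ in a flat, exactly one block is attached, and it has colour $i$. Along every line of a block that lies over a tip, exactly one flat is attached. The flats and blocks are the vertices of the Bass--Serre tree $\cT_j$, and the attaching lines are its edges. We give each edge the colour of its block.

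(1) The vertices of a block that lie over tips form a copy of $\Zb\times B\times\Zb/j$. This identification is unique up to a left translation by $\Zb\times B$. Let $Y_j$ be the graph whose vertices are those of all the flats, with the edges of the flats and, for each block, the edges of a fixed Cayley graph of $\Zb\times B\times\Zb/j$. Then $Y_j$ is connected and locally finite, and $\pi_1(X_j)$ acts on it properly and cocompactly. So it suffices to find a bi-Lipschitz bijection $\Phi\colon Y_1\to Y_2$.

Theorem~\ref{thm: whyte} gives a bi-Lipschitz bijection $\varphi\colon B\to B\times\Zb/2$. By composing with a left translation we can prescribe its value at one point without changing its constant. Start with a map $\Phi$ from one flat of $Y_1$ to one flat of $Y_2$ that is a translation in the coordinates of $V$, and extend it outwards along $\cT_1$ by the following two steps.

Suppose $\Phi$ is defined on a flat, and a new block is attached along the line $\ell$. A block of the same colour is attached along $\Phi(\ell)$. We map the first block to the second by $(n,b)\mapsto(n+n_0,\varphi(b))$, where $n_0$ and the translate of $\varphi$ are chosen so that this agrees with $\Phi$ on $\ell$. Suppose next that $\Phi$ is defined on a block, and a new flat is attached along $\ell$. We map it to the flat attached along $\Phi(\ell)$ by the unique translation that agrees with $\Phi$ on $\ell$.

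Each step matches the edges at a vertex of $\cT_1$ bijectively with the edges at a vertex of $\cT_2$. We therefore obtain an isomorphism $\cT_1\to\cT_2$. Every vertex of $Y_j$ lies in exactly one flat, so $\Phi$ is a well-defined bijection. Every edge lies in a flat or a block, and on these $\Phi$ is uniformly bi-Lipschitz. Hence $\Phi$ and $\Phi^{-1}$ are Lipschitz.

(2) Collapsing the factors $K_1$ gives a retraction $X_1\to\Tb$. The kernel of the induced map $\Lambda\to L$ is normally generated by the three copies of $B$. Since $B$ has no non-trivial finite quotient, this kernel lies in every subgroup of finite index. So every connected finite cover $X'$ of $X_1$ is pulled back from a finite cover $\Tb'\to\Tb$. It consists of $\Tb'$ and copies of $S^1\times K_1$ attached along circles. As $K_1$ is acyclic, the inclusion $\Tb'\to X'$ is an isomorphism in homology. By Lemma~\ref{lem: tori}, the only class in $H^2(X')$ with a bounded primitive is zero. Hence $\pi_1(X')$ has QITB.

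(3) Let $\sigma$ be the $2$-cell of $X_2$ given by the product of $S^1$ with the second whisker, in the first copy of $S^1\times K_2$. We orient it so that its boundary is the circle over the tip minus the circle over the vertex of $K$. The cochain $z$ that is $1$ on $\sigma$ and $0$ on all other $2$-cells is a cocycle, because $\sigma$ lies in the boundary of no $3$-cell. Put $c=[z]$.

To find a bounded primitive, apply Lemma~\ref{lem: tree} to $\cT_2$, with $k=1$ on the flats over the second torus and $k=0$ on all other vertices. Define a $1$-cochain $a$ on $\widetilde X_2$ as follows.
\begin{itemize}
\item In a flat $F$, it takes the values $y_1(F)+k(F)$, $y_2(F)$ and $y_3(F)$ on the edges of direction $e_1$, $e_2$ and $e_3$.
\item In a block $Z$ of colour $i$, it takes the value $y_i(Z)$ on the edges of $\Rb\times\widetilde K$ in the direction of $\Rb$.
\item It vanishes on all other edges.
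\end{itemize}
By the first condition of the lemma, $\delta a$ vanishes on the triangles of the flats. By the second, $\delta a$ is $1$ on the lifts of $\sigma$ and $0$ on the other squares of the blocks. It vanishes on the $2$-cells of the copies of $\widetilde K$ since $a$ vanishes on their edges. Thus $a$ is a bounded primitive of the lift of $z$.

To see that $c$ is not bounded, fix $n\ge1$. Since $ne_1+ne_2+ne_3=0$, there is a map from a pair of pants to $\Tb$ whose $i$-th boundary circle runs $n$ times around $e_i$. Place one copy in each torus of $X_2$, with opposite orientations. Join the $i$-th boundary circles by an annulus that covers $n$ times the product of $S^1$ with the two whiskers. This gives a map $f_n$ from the closed oriented surface $S$ of genus two to $X_2$ with $\langle c,(f_n)_\ast[S]\rangle=\pm n$. By Theorem~\ref{thm: surfaces}, $c$ is not bounded.

The pullback of $c$ to a finite cover is integral and has the same primitive. It is not bounded, because its transfer is a non-zero multiple of $c$ and the transfer preserves boundedness. Now Theorem~\ref{thm: dictionary} gives (3).
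\end{proof}

\begin{remark}
The solutions $(y_1,y_2,y_3)$ used in (3) form a compact $\Gamma$-space with no invariant probability measure. Indeed, the average over such a measure would be a $\Gamma$-invariant real solution. Each $y_i$ would then be constant on the set of all flats, while $y_1+y_2+y_3$ takes both values $0$ and $-1$ there.
\end{remark}

\section{Nonpositively curved four-manifolds}\label{sec: manifolds}

In this section we realize the same linear system inside closed Riemannian manifolds. They are four-dimensional versions of Gromov's nonpositively curved graph manifolds~\cite{gromov-negative}, of the kind studied by Buyalo and Kobel'skii~\cite{BK}. We choose the boundary tori so that the fibre of each piece meets the neighbouring fibres in three different directions.

Let $\Delta=\{x\in\Zb^3\mid x_1+x_2+x_3\text{ is even}\}$ be the face-centred cubic lattice. It is generated by $L$ and the vector
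\[ (1,1,0)=\tfrac23(1,1,1)+\tau,\qquad\text{where }\tau=\tfrac13(1,1,-2)\in V. \]
Note that $3\tau\in L$. Put $l=2/\sqrt3$. The flat torus $\Rb^3/\Delta$ is then the quotient of the Riemannian product $\Rb\times\Tb$ by $(t,y)\mapsto(t+l,y+\tau)$.

Let $\Sigma$ be an oriented pair of pants with a smooth metric of nonpositive curvature in which every boundary circle has length $l$ and a flat product collar. To obtain such a metric, start from the hyperbolic thrice-punctured sphere. In each cusp $dr^2+e^{-2r}dt^2$, replace $e^{-r}$ by the same smooth positive convex function that agrees with it for small $r$ and is constant for large $r$. Then truncate and rescale.

Since $3\tau=0$ in $\Tb$, there is a homomorphism $\pi_1(\Sigma)\to\Tb$ that sends each of the three oriented boundary loops to $\tau$. Through it, $\pi_1(\Sigma)$ acts on $\Tb$ by translations, and we set
\[ P=(\widetilde\Sigma\times\Tb)/\pi_1(\Sigma). \]
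This is a principal $\Tb$-bundle over $\Sigma$. It is locally a Riemannian product, so its sectional curvature is nonpositive. Its boundary components $\partial_1P,\partial_2P,\partial_3P$ have product collars. We identify each of them isometrically with $\Rb^3/\Delta$, so that the fibre direction is $V$ and $t$ increases along the boundary orientation of $\Sigma$. These three identifications are compatible with one orientation of $P$. Every vector in $V$ defines a parallel vector field on $P$, and every $\lambda\in V^\ast$ defines a parallel $1$-form on $P$.

Let $R_i$ be the reflection of $\Rb^3$ that changes the sign of the $i$-th coordinate. It preserves $\Delta$, and
\begin{equation}\label{eq: planes}
R_ie_i=e_i,\qquad V\cap R_iV=\Rb e_i,\qquad V+R_iV=\Rb^3.
\end{equation}

\begin{definition}
A \emph{gluing graph} $\cG$ is a finite connected graph, possibly with multiple edges, with the following data. Its vertices are black or white, and every edge joins a black vertex to a white one. Its edges are coloured by $1,2,3$ so that every vertex meets exactly one edge of each colour. Every edge carries a sign $\varepsilon\in\{\pm1\}$.

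To form $M(\cG)$, take a copy $P_v$ of $P$ for each vertex $v$. For each edge of colour $i$ and sign $\varepsilon$ from a black vertex $u$ to a white vertex $v$, glue $\partial_iP_u$ to $\partial_iP_v$ by the isometry $\varepsilon R_i$. We call the $P_v$ \emph{pieces} and the glued tori \emph{walls}.
\end{definition}

Because the collars are products, $M(\cG)$ is a closed smooth Riemannian $4$-manifold of nonpositive sectional curvature. In particular, it is aspherical. Since $\det(\varepsilon R_i)=-\varepsilon$, it is orientable if and only if there are signs $s_v\in\{\pm1\}$ such that
\begin{equation}\label{eq: balanced}
\varepsilon=s_us_v\qquad\text{for every edge of sign $\varepsilon$ between $u$ and $v$.}
\end{equation}

The next two sections contain the proof of the following theorem.

\begin{theorem}\label{thm: manifolds}
Let $\cG$ be a gluing graph and $M=M(\cG)$.
\begin{enumerate}
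\item If $M$ is orientable, then it carries a closed $2$-form with integral periods whose lift to $\widetilde M$ is the differential of a bounded $1$-form and whose class is not bounded.
\item If $M$ is not orientable, then it satisfies Gromov's conjecture.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor: manifolds}
In every dimension $n\ge4$ there is a closed orientable Riemannian manifold of nonpositive sectional curvature that violates Gromov's conjecture. Moreover, there is a closed nonpositively curved Riemannian $4$-manifold whose fundamental group has QITB and contains a subgroup of index two without QITB.
\end{corollary}

\section{Forms on the pair of pants}

We need two facts about the base $\Sigma$. The first says that the slopes of a bounded closed $1$-form along the boundary lines of $\widetilde\Sigma$ can be prescribed freely. This reflects the non-amenability of $\pi_1(\Sigma)$, as in Block and Weinberger~\cite{BW}, and we give a direct proof. Fix disjoint flat product collars of width $2w$ around the boundary circles of $\Sigma$. On a collar, $dt$ denotes the length form of the oriented boundary.

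\begin{lemma}\label{lem: slopes}
There is a constant $C$ with the following property. For every bounded family of real numbers $m_\ell$, indexed by the boundary lines $\ell$ of $\widetilde\Sigma$, there is a smooth closed $1$-form $\beta$ on $\widetilde\Sigma$ with $\|\beta\|_\infty\le C\sup_\ell|m_\ell|$ that equals $m_\ell\,dt$ on the $w$-neighbourhood of each $\ell$.
\end{lemma}

\begin{proof}
We may assume $\sup_\ell|m_\ell|\le1$. Cut $\Sigma$ into two hexagons along three disjoint arcs, and call the lifts of these arcs \emph{seams}. Each boundary line meets two seams per period. Choose closed $1$-forms on $\Sigma$ that are Poincar\'e dual to the arcs and supported in disjoint strips around them. Their lifts give a closed $1$-form $\xi_\gamma$ for each seam $\gamma$. It has integral $\pm1$ along the two boundary lines at the ends of $\gamma$ and vanishes near all others.

The hexagons of $\widetilde\Sigma$ are the vertices of a trivalent tree. Enumerate them so that each one after the first is adjacent to exactly one earlier hexagon. Order the boundary lines by first appearance, with the first three in any order. Every hexagon after the first brings one new line and two new seams, and these seams join the new line to older ones. Hence every line is joined to older lines by at most two seams.

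For a seam $\gamma$ whose older line is $\ell$, choose $a_\gamma\in\Rb$ with $\int_\ell a_\gamma\xi_\gamma=m_\ell\, l/2$. The form $\beta_0=\sum_\gamma a_\gamma\xi_\gamma$ is closed and uniformly bounded. Along any line $\ell$, all seams but at most two contribute exactly $m_\ell\, l/2$ to the integral of $\beta_0$, and the remaining ones contribute at most $l/2$ in absolute value. So the integral of $m_\ell\,dt-\beta_0$ over a segment of $\ell$ is bounded independently of the segment and of $\ell$. On the collar of $\ell$ we can therefore write
\[ m_\ell\,dt-\beta_0=dg_\ell, \]
with $g_\ell$ and $dg_\ell$ uniformly bounded. Let $\psi_\ell$ be a fixed smooth function of the distance to $\ell$ that is $1$ on $[0,w]$ and supported in $[0,2w)$. Then $\beta=\beta_0+\sum_\ell d(\psi_\ell g_\ell)$ has the required properties.
\end{proof}

The second fact concerns the area class of the base. Choose a $2$-form of integral one with compact support in the interior of $\Sigma$. Pull it back to $P_v$ and extend it by zero to $M=M(\cG)$. We denote its class by $\kappa_v\in H^2(M)$.

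\begin{lemma}\label{lem: area}
The classes $\kappa_v$ are bounded.
\end{lemma}

\begin{proof}
Let $f\colon S\to M$ be a map from a closed connected oriented surface of positive genus. Homotope $f$ to be transverse to the walls, with as few circles in their preimage as possible. None of these circles bounds a disc in $S$. Otherwise an innermost such disc would map into a single piece, with its boundary in a wall. The piece is aspherical and the wall is $\pi_1$-injective in it, so the disc could be pushed across the wall, removing a circle.

Cutting $S$ along the circles therefore gives components of nonpositive Euler characteristic. Let $S_v$ be the union of those that map to $P_v$. The number $\langle\kappa_v,f_\ast[S]\rangle$ is the degree of the composite map $(S_v,\partial S_v)\to(\Sigma,\partial\Sigma)$. A compact oriented surface without spherical or disc components has simplicial volume $2|\chi|$~\cite{gromov-volume}, and $\chi(\Sigma)=-1$. So this degree is at most $|\chi(S_v)|\le|\chi(S)|$ in absolute value, and Theorem~\ref{thm: surfaces} applies.
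\end{proof}

\section{Conclusion of proofs}

Each wall $W$ of $M=M(\cG)$ has a flat bicollar $[-w,w]\times W$. Let $\rho_W$ be a smooth function of the first coordinate that is $0$ near the end in the black piece and $1$ near the end in the white piece. For a parallel $1$-form $\theta$ on $W$, the form $d\rho_W\wedge\theta$ extends by zero to a closed $2$-form on $M$. Its class does not depend on the choice of $\rho_W$.

\begin{proof}[Proof of Theorem~\ref{thm: manifolds}(1)]
Choose signs $s_v$ as in~\eqref{eq: balanced}, and put $e_i^v=s_ve_i$ on $P_v$. The three vector fields $e^v_i$ add up to zero. On a wall of colour $i$ between $P_u$ and $P_v$ we have $e_i^u=e_i^v$.

Fix a wall $W_0$ of colour $1$, between a black piece $P_{u_0}$ and a white piece $P_{v_0}$. In the coordinates of $\partial_1P_{u_0}$, the form $\theta=s_{u_0}\,dx_2$ has integral periods and satisfies $\theta(e_1^{u_0})=1$. We set
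\[ \omega=d\rho_{W_0}\wedge\theta. \]
This is a closed $2$-form with integral periods.

We first show that $[\omega]$ is not bounded. Fix $n\ge1$. For each vertex $v$, map an oriented pair of pants to a fibre of $P_v$ outside the bicollars. We do this so that its $i$-th boundary circle represents $ne_i^v$ if $v$ is black and $-ne_i^v$ if $v$ is white. For each wall of colour $i$, the two adjacent boundary circles with index $i$ are freely homotopic within their pieces to one loop in the wall, with opposite orientations. Join them by an annulus that crosses the bicollar of this wall as the product of $[-w,w]$ with that loop and otherwise avoids all bicollars.

We obtain a closed connected oriented surface $S$ and a map $f_n\colon S\to M$. The number $|\chi(S)|$ is the number of vertices of $\cG$, independently of $n$. Only the annulus across $W_0$ meets the support of $\omega$, so
\[ \int_Sf_n^\ast\omega=\pm\,\theta(ne_1^{u_0})=\pm n. \]
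By Theorem~\ref{thm: surfaces}, $[\omega]$ is not bounded.

Next we construct the primitive. The universal cover $\widetilde M$ is a tree of pieces $Q\cong\widetilde\Sigma\times V$ glued along copies of $\Rb^3$. Apply Lemma~\ref{lem: tree} to this tree, with $k(Q)=1$ if $Q$ covers $P_{v_0}$ and $k(Q)=0$ otherwise. If $Q$ covers $P_v$, define $\lambda_Q\in V^\ast$ by
\[ \lambda_Q(e_1^v)=y_1(Q)+k(Q),\qquad\lambda_Q(e_2^v)=y_2(Q),\qquad\lambda_Q(e_3^v)=y_3(Q). \]
This is possible because the three values add up to zero.

Let $W$ be a wall of $\widetilde M$ of colour $i$, between a black piece $Q$ and a white piece $Q'$. Put $\theta_W=\theta$ if $W$ covers $W_0$, and $\theta_W=0$ otherwise. We have $k(Q)=0$, and $W$ covers $W_0$ exactly when $i=1$ and $k(Q')=1$. Since $y_i(Q)=y_i(Q')$, it follows that $\lambda_Q$ and $\lambda_{Q'}-\theta_W$ agree on the line common to the two fibre planes in $W$. By~\eqref{eq: planes} there is a unique parallel $1$-form $\eta_W$ on $W$ such that
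\[
\eta_W=\lambda_Q\ \text{ on the fibre plane of }Q,\qquad
\eta_W+\theta_W=\lambda_{Q'}\ \text{ on the fibre plane of }Q'.
\]
In the coordinates of $\Rb^3$, only finitely many forms $\eta_W$ occur.

Assign $\eta_W$ to the black side of $W$ and $\eta_W+\theta_W$ to the white side. For a piece $Q$ of either colour, the form assigned to its boundary component $\ell\times V$ is then $\lambda_Q+m_{Q,\ell}\,dt$, with numbers $m_{Q,\ell}$ that are bounded independently of $Q$ and $\ell$. Let $\beta_Q$ be the closed $1$-form that Lemma~\ref{lem: slopes} provides for these numbers, pulled back to $Q$. Define
\[
\alpha=\begin{cases}
\lambda_Q+\beta_Q&\text{on the part of $Q$ outside the bicollars},\\
\eta_W+\rho_W\,\theta_W&\text{on the bicollar of $W$}.
\end{cases}
\]
Near the ends of each bicollar the two formulas agree, so $\alpha$ is a smooth $1$-form on $\widetilde M$. It is bounded by construction. It is closed outside the bicollars, and on the bicollar of $W$ we have $d\alpha=d\rho_W\wedge\theta_W$. Hence $d\alpha$ is the lift of $\omega$.
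\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm: manifolds}(2)]
Let $c\in H^2(M)$ have a bounded primitive. A principal torus bundle over $\Sigma$ is trivial, so $H_2(P)$ is spanned by classes of tori. By Lemma~\ref{lem: tori}, $c$ restricts to zero on every piece. The Mayer--Vietoris sequence for the black and white parts of $M$ now gives parallel $1$-forms $\theta_W$ on the walls with
\[ c=\sum_W[d\rho_W\wedge\theta_W]. \]
It also shows that $c$ does not change if we choose $\lambda_v\in V^\ast$ for every vertex and add $(\lambda_u-\lambda_v)|_W$ to $\theta_W$, where $P_u$ is the black and $P_v$ the white piece at $W$.

Let $W$ have colour $i$ and sign $\varepsilon_W$, and let $e_W$ be the vector field $e_i$ of its black piece. The modification above adds $\lambda_u(e_i)-\varepsilon_W\lambda_v(e_i)$ to $\theta_W(e_W)$. We claim that the linear map
\[
\bigoplus_vV^\ast\longrightarrow\bigoplus_W\Rb,\qquad
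(\lambda_v)_v\longmapsto\bigl(\lambda_u(e_i)-\varepsilon_W\lambda_v(e_i)\bigr)_W,
\]
is surjective. Suppose that $(r_W)_W$ is orthogonal to its image. Up to scaling, the only linear relation among $e_1,e_2,e_3$ is that their sum vanishes. Hence the three numbers $r_W$ at a black vertex $u$ have a common value $r_u$, and the three numbers $\varepsilon_Wr_W$ at a white vertex $v$ have a common value $r_v$. So $r_v=\varepsilon_Wr_u$ along every edge. If $(r_W)_W\ne0$, then no $r_v$ vanishes, as $\cG$ is connected, and the signs of the $r_v$ satisfy~\eqref{eq: balanced}. This is impossible since $M$ is not orientable, and the claim follows.

We may therefore assume that $\theta_W(e_W)=0$ for every wall. By~\eqref{eq: planes}, $\theta_W$ is then the sum of a form that vanishes on the fibre plane of $P_u$ and a form that vanishes on the fibre plane of $P_v$. That is, $\theta_W=a\,dt_u+b\,dt_v$, where $dt_u$ and $dt_v$ are the boundary length forms of the two bases. If we let $\rho_W$ vary only in the interior of $P_u$, then $d\rho_W\wedge dt_u$ is pulled back from a compactly supported $2$-form on the interior of $\Sigma$. Its class is thus a multiple of $\kappa_u$. In the same way, $[d\rho_W\wedge dt_v]$ is a multiple of $\kappa_v$. So $c$ is a linear combination of the classes $\kappa_v$, and it is bounded by Lemma~\ref{lem: area}.
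\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor: manifolds}]
Let $\cG$ have two vertices joined by three edges with signs $+1,+1,-1$. Then~\eqref{eq: balanced} has no solution, so $M=M(\cG)$ is not orientable. By Theorems~\ref{thm: manifolds}(2) and~\ref{thm: dictionary}, $\pi_1(M)$ has QITB.

The pieces are orientable, so the orientation cover $M'$ of $M$ equals $M(\cG')$ for a connected double cover $\cG'$ of $\cG$, with the colours and signs pulled back. By Theorem~\ref{thm: manifolds}(1), $M'$ has an unbounded integral class with a bounded primitive. So $M'$ violates Gromov's conjecture, and $\pi_1(M')$ does not have QITB.

For $n>4$, take the product of $M'$ with a flat torus of dimension $n-4$. The pullback of the class has a bounded primitive. It is not bounded, since its restriction to $M'$ is not.
\end{proof}

\section{Further directions}\label{sec: further}

Theorem~\ref{thm: groups} separates two quasi-isometric groups together with all their subgroups of finite index, and for this it uses a group without finite quotients. By contrast, every manifold $M(\cG)$ has a finite cover that violates Gromov's conjecture. We do not know whether, among closed nonpositively curved Riemannian manifolds, having such a cover depends only on the quasi-isometry type of the fundamental group.

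Our metrics have open flat regions, and the surfaces that detect unboundedness are built from pairs of pants inside tori. It would be interesting to know whether Gromov's conjecture can fail for a real analytic metric of nonpositive curvature, or for a closed K\"ahler manifold. Our construction does not address either case.

\end{document}
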